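\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{MainCorollary}[MainTheorem]{Corollary}

\newcommand{\F}{{\mathbb F}}
\newcommand{\SSS}{{\mathsf S}}
\newcommand{\AAA}{{\mathsf A}}
\newcommand{\hS}{\hat{\mathsf S}}
\newcommand{\hA}{\hat{\mathsf A}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\JS}{{\mathtt{JS}}^{(0)}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sgn}{\mathtt{sgn}}
\newcommand{\da}{{\downarrow}}
\newcommand{\ua}{{\uparrow}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Imprimitive representations of symmetric and alternating groups]
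{{\bf Imprimitive irreducible representations of symmetric and alternating groups and their double covers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\geq 10$ and in every characteristic, we determine the irreducible modules of $\SSS_n$, $\AAA_n$ and their double covers which are induced from proper subgroups, together with all inducing subgroups and modules. The answer was known in characteristic $0$, while the case of positive characteristic was left open by Hiss, Husen and Magaard. New infinite families appear. The results show when a subgroup of a finite classical group with alternating socle can fail to be maximal because of Aschbacher's class ${\mathcal C}_2$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $\F$, of characteristic $p\geq 0$. An irreducible module over a finite group is {\em imprimitive} if it is induced from a proper subgroup. We are concerned with the following question about a finite almost quasi-simple group $X$.

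\vspace{2mm}
\noindent
{\bf Irreducible Induction Problem.}
{\em Find all subgroups $G<X$ and all $\F G$-modules $W$ for which the induced module $W\ua^X$ is irreducible.}
\vspace{2mm}

The question comes from the study of maximal subgroups of finite classical groups. An irreducible quasi-simple subgroup can lie in a member of Aschbacher's class ${\mathcal C}_2$ only if it is imprimitive on the natural module, see \cite{Asch} and \cite[Chapter 1]{HHM}. For $p=0$ and $X$ quasi-simple, the solution was completed by Hiss, Husen and Magaard \cite{HHM,HM}. For $p>0$, the memoir \cite{HHM} settles the sporadic groups and reduces the groups of Lie type to a question on Harish-Chandra induction, which was taken up by Klupsch \cite{Klupsch}.

Now let $X$ be $\SSS_n$, $\AAA_n$, or one of the double covers $\hS_n$, $\hA_n$. The quasi-simple groups with $n\leq 9$ are covered by \cite[Chapter 4]{HHM}, and we take $n\geq 10$. In characteristic $0$, the problem was solved by Djokovi\'c and Malzan \cite{DM1,DM2} for $\SSS_n$ and $\AAA_n$, and by Nett and Noeske \cite{NN} for the double covers. The case $p>0$ is recorded as open in \cite[Chapter 1]{HHM}. The strongest earlier result that we know of is the restriction on $G$ obtained in \cite{NN}, see also \cite[Chapter 4]{HHM}: among the transitive maximal subgroups of $\AAA_n$, only $(\SSS_{n/2}\wr\SSS_2)\cap\AAA_n$ can occur. This leaves that subgroup and all the intransitive ones. In characteristic $0$ these are accessible through the Littlewood--Richardson rule and its spin analogue, but no such rules are available for $p>0$.

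In this paper we solve the problem for all $p$. To state the answer we need labels for the irreducible modules. The irreducible $\F\SSS_n$-modules are the $D^\la$, where $\la$ is a $p$-regular partition of $n$. Either $E^\la:=D^\la\da_{\AAA_n}$ is irreducible, or $D^\la\da_{\AAA_n}\cong E^\la_+\oplus E^\la_-$, in which case we call $\la$ {\em splitting}. We call $\la$ a {\em JS partition} if $D^\la\da_{\SSS_{n-1}}$ is irreducible. For $p\neq 2$ there are also {\em spin modules}, on which the central involution acts as $-1$. We write $D(\la;\pm)$ for the irreducible spin $\F\hS_n$-modules which are not fixed by tensoring with $\sgn$, and $E(\la;\pm)$ for the irreducible spin $\F\hA_n$-modules which do not extend to $\hS_n$. Here $\la$ is a restricted $p$-strict partition, and we write $\la\in\JS$ if $\la$ has exactly one normal node and this node has residue $0$. All these conditions on $\la$ are combinatorially explicit, see \S\ref{SSIrr}.

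For $G\leq \SSS_n$, let $\hat G$ be its preimage in $\hS_n$. Subgroups are listed up to conjugacy, and for $p=0$ the conditions of the form $p\nmid k$ are vacuous.

\begin{MainTheorem}\label{TA}
Let $n\geq 10$, $G<\AAA_n$, and $W$ be an $\F G$-module. Then $W\ua^{\AAA_n}$ is irreducible precisely in the following cases:
\begin{enumerate}[\rm(i)]
\item $G=\AAA_{n-1}$, $p\nmid (n-1)$, and $W\cong E^\mu_\pm$ for a splitting JS partition $\mu=(\mu_1,\dots,\mu_h)$ of $n-1$ with $\mu_h>0$. Here $W\ua^{\AAA_n}\cong E^\la$, where
$$
\la=\begin{cases}(\mu_1,\dots,\mu_h,1)&\text{if $p\neq 2$,}\\
(\mu_1,\dots,\mu_{h-1},2)&\text{if $p=2$.}\end{cases}
$$
\item $n=2m$, $p\nmid n$, $G=(\SSS_m\wr\SSS_2)\cap\AAA_n$, and $W$ is one of the two $1$-dimensional modules on which each $(g_1,g_2)\in G\cap(\SSS_m\times\SSS_m)$ acts as $\sgn(g_1)$. Here $W\ua^{\AAA_n}\cong(\Lambda^mD^{(n-1,1)})\da_{\AAA_n}$.
\end{enumerate}
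\end{MainTheorem}

For spin modules only the point stabilizer survives:

\begin{MainTheorem}\label{TB}
Let $n\geq 10$, $p\neq 2$, $G<\AAA_n$, and $W$ be a spin $\F\hat G$-module. Then $W\ua^{\hA_n}$ is irreducible if and only if $G=\AAA_{n-1}$, $p\nmid(n-1)$, and $W\cong E(\mu;\pm)$ with $\mu\in\JS$.
\end{MainTheorem}

The next theorem covers both $\SSS_n$ and $\hS_n$:

\begin{MainTheorem}\label{TC}
Let $n\geq 10$, $G<\SSS_n$, and $W$ be an $\F\hat G$-module. Then $W\ua^{\hS_n}$ is irreducible precisely in the following cases:
\begin{enumerate}[\rm(i)]
\item $G=\AAA_n$, and $W$ is of the form $E^\la_\pm$ or $E(\la;\pm)$.
\item $G=\SSS_{n-1}$, $p\neq 2$, $p\nmid(n-1)$, and $W\cong D(\mu;\pm)$ with $\mu\in\JS$.
\end{enumerate}
\end{MainTheorem}

For $p=0$ the splitting JS partitions are the squares $(l^l)$, and $\JS$ consists of the staircases $(l,l-1,\dots,1)$. So we recover the generic families of \cite{DM1,DM2,NN}, and the number of imprimitive irreducible $\F\hA_n$-modules is bounded independently of $n$. Positive characteristic brings further examples. For instance, if $p=3$ then $(7,3,2,1)$ is a splitting JS partition, so the $\F\AAA_{14}$-module $E^{(7,3,2,1,1)}$ is imprimitive. For $p=2$ the number of examples is unbounded:

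\begin{MainCorollary}\label{CD}
Let $p=2$ and $n\geq 10$. The imprimitive irreducible $\F\AAA_n$-modules are the modules $E^\la$ with
$$
\la=(2k_1+1,2k_1-1,\dots,2k_r+1,2k_r-1,2),
$$
where $k_j-k_{j+1}\geq 2$ for $j<r$ and $k_r\geq 2$. They exist exactly when $n\equiv 2\pmod 4$, and their number is then the number of partitions of $(n-2)/4$ into parts congruent to $\pm2$ modulo $5$.
\end{MainCorollary}

Two other consequences are uniform in $p$:

\begin{MainCorollary}\label{CE}
Let $n\geq 10$.
\begin{enumerate}[\rm(i)]
\item An irreducible $\F\hS_n$-module is imprimitive if and only if its restriction to $\hA_n$ is reducible.
\item The only monomial irreducible modules of dimension greater than $1$ over $\hS_n$ or $\hA_n$ are those of Theorem~\ref{TA}{\rm(ii)}.
\end{enumerate}
\end{MainCorollary}

Our method is adapted from the work of Kleshchev, Morotti and Tiep \cite{KMT1} on irreducible {\em restrictions}, which was continued in \cite{KMT2,KMT3}. In \cite[\S6]{KMT1}, developing ideas of \cite{KS,BK}, they map the permutation module $M_k$ on $k$-subsets to $\End_\F(D^\la)$ by sending a subset $J$ to a sum of permutations of $J$. The $G$-invariant vectors of $M_k$, for small $k$, then produce more $G$-endomorphisms than Schur's lemma allows. We use the same construction with three changes. The maps take values in the twisted group algebra, they may be twisted by a sign character of $G$, and the resulting elements act on an induced module from the right. Linear independence can then be read off from the cosets of $G$ which are involved. No information on composition factors is needed, so all characteristics, and linear as well as spin modules, are treated together.

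The paper is arranged as follows. Section~\ref{SPrel} collects background, and Lemma~\ref{LBasic} there is our test for reducibility. Section~\ref{SBr} deals with induction from a point stabilizer. The condition $p\nmid(n-1)$ arises there from the square of a Jucys--Murphy element. In Section~\ref{SHom} we construct the special homomorphisms on $M_k$ for $k=2,3,4$. In Section~\ref{SMain} we apply them to the remaining subgroups and prove the main results.

\section{Preliminaries}\label{SPrel}

\subsection{Groups and modules}
From now on $n\geq 10$, $H$ is one of $\SSS_n$, $\AAA_n$, and $H_k:=H\cap\SSS_k$ for $k\leq n$. The group of permutations of $J\subseteq\{1,\dots,n\}$ is denoted $\SSS_J$.

Let $\hS_n$ be the double cover of $\SSS_n$ in which transpositions lift to involutions. Let $z$ be its central involution and $t_i$ be a lift of $(i,i+1)$. We write $|g|\in\{0,1\}$ for the parity of a permutation or of its lift. If $g,h\in\hS_n$ lift permutations which move disjoint sets of points, then
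\begin{equation}\label{EComm}
gh=z^{|g||h|}hg.
\end{equation}
On an irreducible module $z$ acts as a scalar, so such a module can only be induced from a subgroup containing $z$. We therefore fix $\eps\in\{1,-1\}\subseteq\F$ and put
$$
\T:=\F\hS_n/(z-\eps),\qquad \ka(g):=\eps^{|g|}.
$$
If $\eps=1$, as is always the case for $p=2$, then $\T=\F\SSS_n$. Otherwise the $\T$-modules are the spin modules. Using the other Schur cover of $\SSS_n$ only rescales the odd group elements in $\T$, so our results apply to that group as well.

For $G\leq\SSS_n$, let $\T(G)$ be the subalgebra of $\T$ spanned by $\hat G$. A choice of lifts of the elements of $G$ gives a basis of $\T(G)$. The {\em support} of $y\in\T$ is the set of permutations whose lifts occur in $y$. The algebra $\T$ is graded, with even part $\T(\AAA_n)$ and odd part $\T(\AAA_n)t_1$, and $\SSS_n$ acts on it by conjugation.

Modules are finite dimensional and non-zero. We abbreviate $\Hom_{\T(G)}$ and $\otimes_{\T(G)}$ to $\Hom_G$ and $\otimes_G$. For $G\leq K\leq \SSS_n$ and a $\T(G)$-module $W$, we write $W\ua^K:=\T(K)\otimes_GW$. With $\hat x$ denoting a lift of $x$, we have
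\begin{equation}\label{ECosets}
\T\otimes_GW=\bigoplus_{xG\in\SSS_n/G}\hat x\otimes W.
\end{equation}

We will need the following classical result of Jordan. See \cite[\S3.3]{DM} for the first three cycle types, and \cite{Jordan,Manning} for the last one.

\begin{Lemma}\label{LJordan}
A primitive permutation group of degree $n\geq 10$ which has an element of cycle type $(3)$, $(5)$, $(2,2)$ or $(3,3)$ contains $\AAA_n$.
\end{Lemma}

\subsection{Associates and duality}
Let $2\leq k\leq n$ and $E$ be a $\T(H_k)$-module. Its {\em associate} $E^\dagger$ is $E\otimes\ka$ if $H=\SSS_n$, and is the conjugate of $E$ by $t_1$ if $H=\AAA_n$. We have $E^{\dagger\dagger}\cong E$, and $\dagger$ commutes with induction and restriction between the groups $H_k$. The next fact is well known.

\begin{Lemma}\label{LDual}
If $E$ is an irreducible $\T(H_k)$-module then $E^*\cong E$ or $E^*\cong E^\dagger$.
\end{Lemma}

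\begin{proof}
First we show that each $g\in\hA_k$ is conjugate to $g^{-1}$ in $\hS_k$. Certainly $g^{-1}$ is conjugate to $g$ or to $zg$. If $g$ lifts a permutation of odd order, then $g$ and $zg$ have different orders, so $g^{-1}$ is conjugate to $g$. Otherwise $g=ch$, where $c$ lifts a cycle of even length and $h$ lifts an odd permutation disjoint from it. Then $cgc^{-1}=zg$ by \eqref{EComm}, and again $g^{-1}$ is conjugate to $g$.

If $H=\SSS_n$ and $\eps=1$, the lemma holds because all elements of $\SSS_k$ are real. In the other cases, the (Brauer) character of $E\oplus E^\dagger$ is supported on $\hA_k$ and is invariant under $\hS_k$. So it is invariant under inversion, and $E^*$ is a composition factor of $E\oplus E^\dagger$.
\end{proof}

\begin{Lemma}\label{LBrick}
Let $V$ be a $\T(H)$-module with $V\cong V^*\cong V^\dagger$ and $\End_H(V)=\F$. Then $V$ is irreducible.
\end{Lemma}

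\begin{proof}
Let $E$ be an irreducible quotient of $V$. Both $E^*$ and $(E^*)^\dagger$ embed into $V$, so $E$ does too, by Lemma~\ref{LDual}. The composition $V\to E\to V$ is a non-zero scalar, whence $V\cong E$.
\end{proof}

\subsection{Irreducible modules and partitions}\label{SSIrr}
The facts in this subsection are only used to put labels on the modules that we find.

A $p$-regular partition $(l_1^{a_1},\dots,l_t^{a_t})$ with $l_1>\dots>l_t>0$ and all $a_j>0$ is JS if and only if $l_j-l_{j+1}+a_j+a_{j+1}\equiv 0\pmod p$ for all $j<t$, see \cite{K1}. For $p=2$ this says that all parts have the same parity. For $p\neq 2$, the splitting partitions are the fixed points of the Mullineux bijection \cite{FK}. For $p=2$, by \cite[Theorem 1.1]{Benson}, $\mu$ is splitting if and only if
\begin{equation}\label{EBenson}
\mu_{2j-1}-\mu_{2j}\in\{1,2\}\quad\text{and}\quad \mu_{2j-1}+\mu_{2j}\not\equiv 2\pmod 4
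\end{equation}
for all $j$ with $\mu_{2j-1}>0$.

For residues and for normal and conormal nodes, see \cite[\S2.2]{KMT1}. We only need to know that an addable node is conormal whenever there is no removable node of the same residue below it. The following is part of Kleshchev's branching rules, see \cite[\S11.2]{KBook} or \cite[\S\S2.2, 3.1]{KMT1}.

\begin{Lemma}\label{LBranch}
Let $p>0$ and $\mu$ be a $p$-regular partition of $n-1$.
\begin{enumerate}[\rm(i)]
\item If $\mu$ is JS then it has exactly two conormal nodes.
\item Suppose that $\mu$ has exactly $\varphi>0$ conormal nodes of residue $i$, and let $\la$ be obtained by adding the top one. Then $\la$ is $p$-regular, and $D^\mu\ua^{\SSS_n}$ has an indecomposable summand with socle $D^\la$ in which $D^\la$ has composition multiplicity $\varphi$.
\end{enumerate}
\end{Lemma}

Let $\eps\neq 1$. The irreducible $\T(\SSS_k)$-supermodules $D(\mu)$ are labeled by the restricted $p$-strict partitions $\mu$ of $k$, see \cite[\S22.3]{KBook}; our notation is that of \cite{KMT3}. If the number of parts of $\mu$ not divisible by $p$ has the same parity as $k$, then $D(\mu)$ is of {\em type} $\mathtt M$. In this case it is irreducible as a module, and is induced from each of $E(\mu;\pm)$. Otherwise $D(\mu)$ is of {\em type} $\mathtt Q$, and as a module it is $D(\mu;+)\oplus D(\mu;-)$. By the spin branching rules of Brundan and Kleshchev \cite[\S22.3]{KBook}, we have $\mu\in\JS$ if and only if the restriction of $D(\mu)$ to $\T(\SSS_{k-1})$ is an irreducible supermodule of the same type as $D(\mu)$.

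We call a $\T(H_{n-1})$-module $W$ {\em admissible} if $U:=W\da_{H_{n-2}}$ is irreducible and $U\not\cong U^\dagger$.

\begin{Lemma}\label{LAdm}
The admissible modules are as follows:
\begin{enumerate}[\rm(i)]
\item for $H=\AAA_n$ and $\eps=1$, the $E^\mu_\pm$ with $\mu$ splitting and JS;
\item for $H=\AAA_n$ and $\eps\neq1$, the $E(\mu;\pm)$ with $\mu\in\JS$;
\item for $H=\SSS_n$ and $\eps=1$, there are none;
\item for $H=\SSS_n$ and $\eps\neq 1$, the $D(\mu;\pm)$ with $\mu\in\JS$.
\end{enumerate}
\end{Lemma}

\begin{proof}
An admissible $W$ is irreducible and satisfies $W\not\cong W^\dagger$. This gives (iii), and in the other cases we may assume that $W$ is $E^\mu_\pm$, $E(\mu;\pm)$ or $D(\mu;\pm)$, respectively.

In (i) and (ii), the restriction of $D^\mu$, respectively $D(\mu)$, to $\T(\SSS_{n-2})$ is $U\ua^{\SSS_{n-2}}$. By Clifford theory this is an irreducible module if and only if $W$ is admissible. In (iv), the restriction of $D(\mu)$ is $U\oplus U^\dagger$ as a module. Every subsupermodule is isomorphic to its associate, so this restriction is an irreducible supermodule of type $\mathtt Q$ if and only if $W$ is admissible.
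\end{proof}

\subsection{Invariants}\label{SSInv}
Let $G\leq \SSS_n$ and $\chi:G\to\{\pm1\}\subseteq\F^\times$ be a homomorphism. We say that $y\in\T$ is {\em $(G,\chi)$-invariant} if $gyg^{-1}=\chi(g)y$ for all $g\in G$. For such $y$ and any $\T(G)$-module $W$, there is a $\T$-homomorphism
\begin{equation}\label{EPhi}
\Phi_y:\T\otimes_GW\to\T\otimes_G(W\otimes\chi),\qquad a\otimes w\mapsto ay\otimes w.
\end{equation}
Here $W\otimes\chi$ is the space $W$ with $g\in\hat G$ acting as $\chi(g)g$. The map is well defined since $agy\otimes w=\chi(g)ayg\otimes w=ay\otimes gw$. By \eqref{ECosets}, we have $\Phi_y\neq 0$ whenever some left coset of $G$ contains exactly one element of the support of $y$.

\begin{Lemma}\label{LBasic}
Let $G\leq H$ and $W$ be a $\T(G)$-module such that $W\ua^H$ is irreducible. Let $y,y'$ be $(G,\chi)$-invariant elements such that no left coset of $G$ meets both of their supports. If $H=\AAA_n$, assume in addition that $y$ and $y'$ are odd. Then $\Phi_y=0$ or $\Phi_{y'}=0$.
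\end{Lemma}

\begin{proof}
Put $V:=W\ua^H$ and $V':=\T(H)t_1\otimes_G(W\otimes\chi)$. Both maps restrict to elements of $\Hom_H(V,V')$. As $V$ is irreducible and $\dim V'=\dim V$, this space has dimension at most $1$. On the other hand, $\Phi_y$ and $\Phi_{y'}$ are determined by their values on $1\otimes W$, and these values lie in disjoint sets of summands of \eqref{ECosets}. So if both maps were non-zero, their restrictions to $V$ would be linearly independent.
\end{proof}

\section{Results on branching}\label{SBr}

In this section $W$ is an irreducible $\T(H_{n-1})$-module, and
$$
V:=W\ua^H,\qquad U:=W\da_{H_{n-2}}.
$$

\subsection{Jucys--Murphy elements}
For $i\neq j$, choose $g\in\SSS_n$ with $g(1)=i$ and $g(2)=j$, and put $[i,j]:=\ka(g)gt_1g^{-1}\in\T$. By \eqref{EComm} this does not depend on $g$, and
\begin{equation}\label{EConj}
[i,j]^2=1,\qquad g[i,j]g^{-1}=\ka(g)[g(i),g(j)]\qquad(g\in\SSS_n).
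\end{equation}
We use the (spin) Jucys--Murphy elements $x_k:=\sum_{i<k}[i,k]$, which also underlie the branching theory of \cite{KBook}. The element $x_k$ is odd and $(\SSS_{k-1},\ka)$-invariant.

\begin{Lemma}\label{LJM}
Suppose that $\Hom_{H_{n-2}}(U,U^\dagger)=0$. Then $W$ is admissible, and in $V$ we have $x_n^2\otimes w=(n-1)(1\otimes w)$ for all $w\in W$.
\end{Lemma}

\begin{proof}
Let $D:=W\ua^{\SSS_{n-1}}=(1\otimes W)+(t_1\otimes W)$, so that $D=W$ if $H=\SSS_n$. Consider the map $w\mapsto x_{n-1}\otimes w$. If $H=\SSS_n$, it is a homomorphism $U\to U\otimes\ka$. If $H=\AAA_n$, it is a homomorphism $U\to (t_1\otimes W)\da_{H_{n-2}}$. In both cases the target is $U^\dagger$, so the map is zero. Since $x_{n-1}t_1=\eps t_1x_{n-1}$, we get $x_{n-1}D=0$.

Thus $D$ is annihilated by the graded two-sided ideal ${\mathcal J}$ of $\T(\SSS_{n-1})$ generated by $x_{n-1}$. By \eqref{EConj}, ${\mathcal J}$ contains the elements
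$$
q_j:=\sum_{i<n,\ i\neq j}[i,j]\qquad(1\leq j<n).
$$
As $q_1-[n-1,1]\in\T(\SSS_{n-2})$, the homomorphism of graded algebras $\T(\SSS_{n-2})\to\T(\SSS_{n-1})/{\mathcal J}$ is surjective. Hence $\T(H_{n-2})$ and $\T(H_{n-1})$ have the same image in $\End_\F(W)$, and $U$ is irreducible. The hypothesis gives $U\not\cong U^\dagger$, so $W$ is admissible.

For distinct $i,j<n$ we have $[i,n][j,n]=\eps[j,n][i,j]$ by \eqref{EConj}. Therefore
$$
x_n^2=n-1+\eps\sum_{j<n}[j,n]\,q_j,
$$
and the last assertion follows from $q_jD=0$.
\end{proof}

\subsection{Induction from a point stabilizer}

\begin{Proposition}\label{PPoint}
The module $V$ is irreducible if and only if $W$ is admissible and $p\nmid(n-1)$. In this case $V\cong V^\dagger$.
\end{Proposition}

\begin{proof}
There are two double cosets of $H_{n-1}$ in $H$. The non-trivial one is represented by $t_{n-1}$ if $H=\SSS_n$, and by $t_{n-1}t_1$ if $H=\AAA_n$. By \eqref{EComm}, conjugation by this element takes $U$ to $U^\dagger$. So Mackey's theorem gives
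\begin{equation}\label{EMackey}
\dim\End_H(V)=1+\dim\Hom_{H_{n-2}}(U,U^\dagger).
\end{equation}
Each side of the asserted equivalence therefore implies that $\Hom_{H_{n-2}}(U,U^\dagger)=0$, and we assume this from now on. By Lemma~\ref{LJM}, $W$ is admissible.

Let $V':=\T(H)t_1\otimes_{H_{n-1}}(W\otimes\ka)$, so that $V'\cong V^\dagger$. Applying \eqref{EPhi} with $y=x_n$ to $W$ and to $W\otimes\ka$, we obtain $\T(H)$-homomorphisms $\Phi:V\to V'$ and $\Phi':V'\to V$. They are non-zero, since the transpositions $(i,n)$ lie in distinct left cosets of $\SSS_{n-1}$. By Lemma~\ref{LJM},
$$
\Phi'\Phi=(n-1)\operatorname{id}_V.
$$
If $V$ is irreducible then so is $V'$. Then $\Phi$ and $\Phi'$ are isomorphisms, and $p\nmid(n-1)$.

Conversely, let $p\nmid(n-1)$. Then $\Phi$ is injective, so $V\cong V^\dagger$. By Lemma~\ref{LDual}, the module $V^*\cong W^*\ua^H$ is isomorphic to $V$ or $V^\dagger$, hence to $V$. Now $V$ is irreducible by \eqref{EMackey} and Lemma~\ref{LBrick}.
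\end{proof}

\section{Special homomorphisms $M_k\to\T$}\label{SHom}

\subsection{The general construction}\label{SSZeta}
Let $\Omega_k$ be the set of $k$-subsets of $\{1,\dots,n\}$, and $M_k$ be the permutation module on $\Omega_k$. Let $N\leq\SSS_n$, $\chi:N\to\{\pm1\}$ be a homomorphism, and $J\in\Omega_k$ have stabilizer $N_J$ in $N$. Suppose that $y\in\T(\SSS_J)$ is $(N_J,\chi)$-invariant. Then there is a homomorphism of $\F N$-modules
$$
\zeta:M_k\to\T\otimes\chi,\qquad gJ\mapsto\chi(g)\,gyg^{-1}\qquad(g\in N),
$$
which is zero on the subsets outside the orbit of $J$. The sum of all $k$-subsets is fixed by $N$, so its image
$$
Z:=\sum_{I\in\Omega_k}\zeta(I)
$$
is $(N,\chi)$-invariant. The maps of \cite[\S6.1]{KMT1} come from the choice $\eps=1$, $N=\SSS_n$, $\chi=1$ and $y=\sum_{g\in\SSS_J}g$.

\subsection{The case $k=3$}
For a $3$-cycle $c$, let $\tilde c\in\hA_n$ be its unique lift of order $3$.

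\begin{Lemma}\label{LThree}
Let $G\leq H$ and $W$ be a $\T(G)$-module such that $W\ua^H$ is irreducible. Let $c\notin G$ be a $3$-cycle. Then $\sum_d\tilde c^{-1}\tilde d$ annihilates $W$, where the sum is over the $3$-cycles $d\in cG$. In particular, $c$ is not the only $3$-cycle in $cG$.
\end{Lemma}

\begin{proof}
Take $N=\SSS_n$, $\chi=1$ and $y=\tilde c+\tilde c^{-1}$ in \S\ref{SSZeta}. The resulting element $Z_3$ is the sum of $\tilde d$ over all $3$-cycles $d$. It is central in $\T(H)$, so it acts on $W\ua^H$ as a scalar. Hence, for all $w\in W$, the component of $Z_3\otimes w$ in the summand $\tilde c\otimes W$ of \eqref{ECosets} is zero.
\end{proof}

\subsection{The cases $k=2$ and $k=4$}\label{SSTwoFour}
Let $n=a+b$ with $a\geq b\geq 2$. Put $i':=a+i$ and
$$
P:=\{1,\dots,a\},\qquad Q:=\{1',\dots,b'\}.
$$
Let $N$ be the stabilizer in $\SSS_n$ of the unordered pair $\{P,Q\}$. Thus $N=\SSS_a\times\SSS_b$ if $a>b$, and $N=\SSS_a\wr\SSS_2$ if $a=b$. Define a character of $N$ by
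$$
\chi(g):=\begin{cases}\ka(g)&\text{if $gP=P$,}\\ \eps\ka(g)&\text{if $gP=Q$.}\end{cases}
$$
Choose lifts $u_i$ of $(i,i')$ for $1\leq i\leq b$, and a lift $s$ of $(1,2)$. Put $u:=u_1u_2$ and $s':=usu^{-1}$, so that $s'$ lifts $(1',2')$. As $u^2$ is central, in $\T$ we have
\begin{equation}\label{ERel}
s^2=(s')^2=1,\qquad (ss')^2=\eps,\qquad su=us',\qquad s'u=us.
\end{equation}
We consider the subsets and odd elements
$$
J_2:=\{1,1'\},\quad y_2:=u_1,\qquad\quad
J_4:=\{1,2,1',2'\},\quad y_4:=u(s+\eps s').
$$
The point of the next lemma is that the {\em same} character occurs for both.

\begin{Lemma}\label{LLocal}
For $k=2,4$, the element $y_k$ is $(N_{J_k},\chi)$-invariant.
\end{Lemma}

\begin{proof}
The group $N_{J_k}$ is generated by $\SSS_{P\setminus J_k}\times\SSS_{Q\setminus J_k}$, together with the images of $s,s'$ if $k=4$, and the image of $r:=u_1\cdots u_a$ if $a=b$.

If $g$ fixes $J_k$ pointwise, then $gy_kg^{-1}=\ka(g)y_k$ by \eqref{EComm}. This deals with the first set of generators. Next, \eqref{ERel} gives
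$$
sy_4s=s'y_4s'=uy_4u^{-1}=u(s'+\eps s)=\eps y_4,
$$
which deals with $s$ and $s'$.

Finally, let $a=b$, so that $\chi(r)=\eps^{a-1}$. The element $u_1$ commutes with $y_2$, while conjugation by each of $u_2,\dots,u_a$ multiplies $y_2$ by $\eps$. Conjugation by each of $u,u_3,\dots,u_a$ multiplies $y_4$ by $\eps$. In both cases we get $ry_kr^{-1}=\eps^{a-1}y_k$.
\end{proof}

By \S\ref{SSZeta}, we obtain homomorphisms $\zeta_2,\zeta_4$ and odd $(N,\chi)$-invariant elements $Z_2,Z_4$.

\begin{Lemma}\label{LCosets}
For $k=2,4$ and $I$ in the $N$-orbit of $J_k$, the support of $\zeta_k(I)$ lies in a single left coset $C_I$ of $N$. The cosets $C_I$, for all such $k$ and $I$, are pairwise distinct and differ from $N$.
\end{Lemma}

\begin{proof}
The coset $xN$ determines, and is determined by, the pair $\{xP,xQ\}$. A permutation $x$ in the support of $\zeta_k(I)$ lies in $\SSS_I$ and interchanges $I\cap P$ with $I\cap Q$. So $xP=P\triangle I$ and $xQ=Q\triangle I$, where $\triangle$ is the symmetric difference. The coset $N$ corresponds in the same way to $I=\varnothing$. Two different subsets $I,I'$ give the same pair only if $I\triangle I'=\{1,\dots,n\}$. This is impossible since $|I|+|I'|\leq 8<n$.
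\end{proof}

\begin{Proposition}\label{PKey}
Let $G=N\cap H$, and $W$ be a $\T(G)$-module such that $W\ua^H$ is irreducible. Then $\eps=1$, $H=\AAA_n$, and $(1,2)(1',2')$ acts on $W$ as $-1$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{LCosets}, the transpositions in the support of $Z_2$ lie in distinct left cosets of $G$, so $\Phi_{Z_2}\neq 0$. By Lemmas~\ref{LCosets} and \ref{LBasic}, we deduce that $\Phi_{Z_4}=0$. Projecting onto the summands of \eqref{ECosets} which belong to $C_{J_4}$, we get
$$
0=y_4\otimes w=us(1+\eps ss')\otimes w\qquad(w\in W).
$$
Now $ss'\in\hat G$ and $\chi(ss')=1$, so $ss'$ acts on $W$ as $-\eps$. Squaring and using \eqref{ERel}, we obtain $\eps=1$.

In particular, $\chi$ is trivial. If $H=\SSS_n$, then Lemma~\ref{LBasic} applies to $y=1$ and $y'=Z_2$ and gives a contradiction.
\end{proof}

\section{Reduction theorems and proofs of the main results}\label{SMain}

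In this section $G<H$, $W$ is a $\T(G)$-module, and $V:=W\ua^H$. If $G\leq K<H$, then $V$ is also induced from $W\ua^K$. This often allows us to enlarge $G$.

\subsection{First reductions}
The two lemmas below recover the restrictions on transitive subgroups found in \cite{NN}. We include proofs since both follow quickly from Lemma~\ref{LThree}.

\begin{Lemma}\label{LPrim}
If $G$ is primitive and $G\neq\AAA_n$, then $V$ is reducible.
\end{Lemma}

\begin{proof}
For distinct $3$-cycles $c$ and $d$, the permutation $c^{-1}d$ has one of the cycle types of Lemma~\ref{LJordan}. So a $3$-cycle $c$ lies outside $G$ and is the only $3$-cycle in $cG$. Now use Lemma~\ref{LThree}.
\end{proof}

\begin{Lemma}\label{LBlocks}
If $G\leq\SSS_a\wr\SSS_b$, where $n=ab$, $a\geq 2$ and $b\geq 3$, then $V$ is reducible.
\end{Lemma}

\begin{proof}
We may assume that $G$ is the full stabilizer in $H$ of a system of blocks ${\mathcal B}=\{B_1,\dots,B_b\}$. Suppose that $V$ is irreducible. Let $c=(i,j,k)$ with $i\in B_1$, $j\in B_2$, $k\in B_3$, and let $d$ be a $3$-cycle in $cG$, so that $d{\mathcal B}=c{\mathcal B}$. None of $B_1,B_2,B_3$ belongs to $c{\mathcal B}$. Hence $c\notin G$, and $d$ moves exactly one point of each of these blocks. Thus, for $l=1,2,3$, the set $dB_l$ is a member of $c{\mathcal B}$ which meets $B_l$ in $a-1$ points.

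If $a\geq 3$, this forces $dB_l=cB_l$, and so $d=c$. This contradicts Lemma~\ref{LThree}.

Let $a=2$, and write $B_1=\{i,i^*\}$, $B_2=\{j,j^*\}$, $B_3=\{k,k^*\}$. Then $dB_1$ is $\{i^*,j\}$ or $\{i,k^*\}$, and accordingly $d$ is $c$ or $c^*:=(i^*,k^*,j^*)$. Both of these lie in $cG$. By Lemma~\ref{LThree}, the element $g:=\tilde c^{-1}\tilde c^*$ acts on $W$ as $-1$. But $g$ has order $3$ by \eqref{EComm}. So $p=2$ and $g$ acts trivially. As $g$ induces a $3$-cycle on ${\mathcal B}$, the quotient of $\hat G$ by the normal closure of $g$ is a $2$-group. Hence the irreducible module $W$ is trivial. Then $V$ is a permutation module of dimension greater than $1$, a contradiction.
\end{proof}

\subsection{Young subgroups and wreath products}

\begin{Proposition}\label{PTwo}
Let $N$ be as in \S\ref{SSTwoFour}, and $G\leq N$. Then $V$ is irreducible if and only if $\eps=1$, $H=\AAA_n$, and $p$, $G$, $W$ are as in Theorem~\ref{TA}{\rm(ii)}. In this case $V\cong(\Lambda^{n/2}D^{(n-1,1)})\da_{\AAA_n}$.
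\end{Proposition}

\begin{proof}
It suffices to treat $G=N\cap H$, because the modules $W$ in the conclusion are $1$-dimensional and so are not induced from smaller subgroups. By Proposition~\ref{PKey}, we may assume that $\eps=1$, $H=\AAA_n$, and $(1,2)(1',2')$ acts on $W$ as $-1$. We may also assume that $W$ is irreducible.

Put $B:=\SSS_P\times\SSS_Q$ and $G_0:=B\cap\AAA_n$. The $G_0$-conjugates of $(1,2)(1',2')$ are all the products of a transposition of $P$ with a transposition of $Q$, and they generate $G_0$. So $G_0$ acts on $W$ through the character
$$
\theta:=(\sgn\boxtimes{\mathbf 1})\da_{G_0}=({\mathbf 1}\boxtimes\sgn)\da_{G_0}.
$$
As $[G:G_0]\leq 2$, it follows that $\dim W=1$.

If $a>b$, then $N=B$ and $V$ is the restriction of $(\sgn\boxtimes{\mathbf 1})\ua^{\SSS_n}$. The latter module is reducible by Proposition~\ref{PKey}, hence so is $V$.

Let $a=b=m$. If $p=2$, then $W$ is trivial and $V$ is reducible. So let $p\neq 2$. The character $\theta$ is $G$-stable, so it has exactly two extensions to $G$, and $W$ is one of them. For either choice, the restriction of $W\ua^N$ to $B$ is $\theta\ua^B\cong(\sgn\boxtimes{\mathbf 1})\oplus({\mathbf 1}\boxtimes\sgn)$. The two summands are non-isomorphic and are interchanged by $N$. Hence $W\ua^N\cong(\sgn\boxtimes{\mathbf 1})\ua_B^N$, and
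$$
V\ua^{\SSS_n}\cong(\sgn\boxtimes{\mathbf 1})\ua_B^{\SSS_n}\cong\Lambda^mM_1.
$$
Write $D:=D^{(n-1,1)}$.

{\sf Case 1.} $p\mid n$. Then $M_1$ has composition factors ${\mathbf 1},D,{\mathbf 1}$. So $\Lambda^mM_1$ has a filtration with the four non-zero subquotients $\Lambda^mD$, $\Lambda^{m-1}D$, $\Lambda^{m-1}D$, $\Lambda^{m-2}D$. Its restriction to $\AAA_n$ is $V\oplus V^\dagger$, so $V$ is reducible.

{\sf Case 2.} $p\nmid n$. Then $M_1\cong{\mathbf 1}\oplus D$, and $\Lambda^mM_1\cong\Lambda^mD\oplus\Lambda^{m-1}D$. By Peel's theorem on hook representations \cite[24.1]{James}, the two summands are irreducible and non-isomorphic. As $D$ is self-dual of dimension $2m-1$ with determinant $\sgn$, we have $\Lambda^{m-1}D\cong\Lambda^mD\otimes\sgn$. So both summands restrict to the same irreducible $\F\AAA_n$-module $E$. Thus $V\oplus V^\dagger\cong E\oplus E$, and $V\cong E$.
\end{proof}

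\subsection{Subgroups with a fixed point}

\begin{Lemma}\label{LFixed}
If $G<H_{n-1}$, then $V$ is reducible.
\end{Lemma}

\begin{proof}
Otherwise $L:=W\ua^{H_{n-1}}$ is admissible by Proposition~\ref{PPoint}. In particular $L\not\cong L^\dagger$, and so $G\not\leq\AAA_{n-1}$ if $H=\SSS_n$. As $U:=L\da_{H_{n-2}}$ is irreducible, Mackey's theorem shows that $G$ is transitive on $\{1,\dots,n-1\}$.

Let $n\geq 11$. Then Lemmas~\ref{LPrim}, \ref{LBlocks} and Proposition~\ref{PTwo} apply in degree $n-1$. They show that $H_{n-1}=\AAA_{n-1}$ and that $L$ extends to $\SSS_{n-1}$. This contradicts $L\not\cong L^\dagger$.

Let $n=10$. Since $U$ and $U^\dagger$ are non-isomorphic irreducible modules over an algebra of dimension $|H_8|$, we have
$$
2[H_9:G]^2\leq 2(\dim U)^2\leq|H_8|.
$$
So $[H_9:G]\leq 100$ if $H_9=\AAA_9$, and $[H_9:G]\leq 141$ if $H_9=\SSS_9$. However, by \cite{Atlas}, the transitive maximal subgroups of $\AAA_9$ have index at least $120$, and those of $\SSS_9$ other than $\AAA_9$ have index at least $280$.
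\end{proof}

We can now state the classification without reference to partitions.

\begin{Theorem}\label{TMain}
The module $V$ is irreducible precisely in the following cases, up to conjugacy:
\begin{enumerate}[\rm(i)]
\item $H=\SSS_n$, $G=\AAA_n$, and $W$ is irreducible and not $\SSS_n$-stable;
\item $G=H_{n-1}$, $p\nmid(n-1)$, and $W$ is admissible;
\item $H=\AAA_n$, $\eps=1$, and $p$, $G$, $W$ are as in Theorem~\ref{TA}{\rm(ii)}.
\end{enumerate}
\end{Theorem}

\begin{proof}
The case $G=\AAA_n$ is Clifford theory, so let $G\neq\AAA_n$. If $G$ fixes a point, apply Proposition~\ref{PPoint} and Lemma~\ref{LFixed}. If $G$ is intransitive without fixed points, or preserves a system of two blocks, apply Proposition~\ref{PTwo}. All other subgroups are ruled out by Lemmas~\ref{LPrim} and \ref{LBlocks}.
\end{proof}

\subsection*{Proof of Theorems~\ref{TB} and \ref{TC}}
Combine Theorem~\ref{TMain} with Lemma~\ref{LAdm}.\qed

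\subsection*{Proof of Theorem~\ref{TA}}
By Theorem~\ref{TMain}, Lemma~\ref{LAdm} and Proposition~\ref{PTwo}, it only remains to identify $V=E^\mu_\pm\ua^{\AAA_n}$ in case (i). By Proposition~\ref{PPoint}, $V$ extends to $\SSS_n$. Also $V\ua^{\SSS_n}\cong D^\mu\ua^{\SSS_n}$. Hence $V\cong E^\la$ for any irreducible submodule $D^\la$ of $D^\mu\ua^{\SSS_n}$. For $p=0$ we are done by the ordinary branching rule.

Let $p>2$. Then $V\ua^{\SSS_n}$ is semisimple. By Lemma~\ref{LBranch}(ii), $\mu$ has at most one conormal node of each residue. The node $(h+1,1)$ is conormal, so the same lemma allows us to take $\la=(\mu_1,\dots,\mu_h,1)$.

Let $p=2$. A $2$-regular partition of the odd number $n-1$ is JS if and only if all its parts are odd, and then $h$ is odd. By \eqref{EBenson}, such a partition is splitting if and only if
\begin{equation}\label{EMu}
\mu=(2k_1+1,2k_1-1,\dots,2k_r+1,2k_r-1,1)
\end{equation}
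for some integers $k_j$. The nodes $(h,2)$ and $(h+1,1)$ are conormal and have the same residue, and by Lemma~\ref{LBranch}(i) there are no other conormal nodes. So we can take $\la=(\mu_1,\dots,\mu_{h-1},2)$.\qed

\subsection*{Proof of Corollary~\ref{CD}}
Case (ii) of Theorem~\ref{TA} does not occur for $p=2$. The sequence \eqref{EMu} is a $2$-regular partition of $n-1$ if and only if $k_j-k_{j+1}\geq 2$ for $j<r$, $k_r\geq 2$, and $n=2+4\sum_j k_j$. Different sequences give different $\la$, and hence non-isomorphic modules $E^\la$. The count is the second Rogers--Ramanujan identity.\qed

\subsection*{Proof of Corollary~\ref{CE}}
(i) An irreducible $\F\hS_n$-module is reducible over $\hA_n$ if and only if it is induced from $\hA_n$. The modules $V$ of Theorem~\ref{TC}(ii) have this property too, since $p\neq 2$ and $V\cong V\otimes\sgn$ by Proposition~\ref{PPoint}.

(ii) The groups $\hA_n$ and $\hA_{n-1}$ are perfect, so $\dim W>1$ in cases (i) and (ii) of Theorem~\ref{TMain}.\qed

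\begin{thebibliography}{KMT${}_3$}

\bibitem[A]{Asch} M. Aschbacher, On the maximal subgroups of the finite classical groups, {\em Invent. Math.} {\bf 76} (1984), 469--514.

\bibitem[B]{Benson} D.J. Benson, Spin modules for symmetric groups, {\em J. London Math. Soc.} {\bf 38} (1988), 250--262.

\bibitem[BK]{BK} J. Brundan and A.S. Kleshchev, Representations of the symmetric group which are irreducible over subgroups, {\em J. Reine Angew. Math.} {\bf 530} (2001), 145--190.

\bibitem[Atl]{Atlas} J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker and R.A. Wilson, {\em Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.

\bibitem[DM]{DM} J.D. Dixon and B. Mortimer, {\em Permutation Groups}, Graduate Texts in Mathematics {\bf 163}, Springer, New York, 1996.

\bibitem[DjM${}_1$]{DM1} D.\v{Z}. Djokovi\'c and J. Malzan, Imprimitive irreducible complex characters of the symmetric group, {\em Math. Z.} {\bf 138} (1974), 219--224.

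\bibitem[DjM${}_2$]{DM2} D.\v{Z}. Djokovi\'c and J. Malzan, Imprimitive, irreducible complex characters of the alternating group, {\em Canad. J. Math.} {\bf 28} (1976), 1199--1204.

\bibitem[FK]{FK} B. Ford and A.S. Kleshchev, A proof of the Mullineux conjecture, {\em Math. Z.} {\bf 226} (1997), 267--308.

\bibitem[HHM]{HHM} G. Hiss, W.J. Husen and K. Magaard, Imprimitive irreducible modules for finite quasisimple groups, {\em Mem. Amer. Math. Soc.} {\bf 234} (2015), no. 1104; arXiv:1211.6350.

\bibitem[HM]{HM} G. Hiss and K. Magaard, Imprimitive irreducible modules for finite quasisimple groups, II, arXiv:1610.06736.

\bibitem[J]{James} G.D. James, {\em The Representation Theory of the Symmetric Groups}, Lecture Notes in Mathematics {\bf 682}, Springer, Berlin, 1978.

\bibitem[Jo]{Jordan} C. Jordan, M\'emoire sur les groupes primitifs, {\em Bull. Soc. Math. France} {\bf 1} (1873), 175--221.

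\bibitem[K${}_1$]{K1} A.S. Kleshchev, On restrictions of irreducible modular representations of semisimple algebraic groups and symmetric groups to some natural subgroups, I, {\em Proc. London Math. Soc.} {\bf 69} (1994), 515--540.

\bibitem[K${}_2$]{KBook} A.S. Kleshchev, {\em Linear and Projective Representations of Symmetric Groups}, Cambridge University Press, Cambridge, 2005.

\bibitem[KMT${}_1$]{KMT1} A. Kleshchev, L. Morotti and P.H. Tiep, Irreducible restrictions of representations of symmetric groups in small characteristics: reduction theorems, {\em Math. Z.} {\bf 293} (2019), 677--723.

\bibitem[KMT${}_2$]{KMT2} A. Kleshchev, L. Morotti and P.H. Tiep, Irreducible restrictions of representations of symmetric and alternating groups in small characteristics, arXiv:1903.09854.

\bibitem[KMT${}_3$]{KMT3} A. Kleshchev, L. Morotti and P.H. Tiep, Irreducible restrictions of spin representations of symmetric and alternating groups, arXiv:2510.08223.

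\bibitem[KS]{KS} A.S. Kleshchev and J. Sheth, Representations of the symmetric group are reducible over simply transitive subgroups, {\em Math. Z.} {\bf 235} (2000), 99--109.

\bibitem[Kl]{Klupsch} M. Klupsch, On imprimitive representations of finite reductive groups in non-defining characteristic, arXiv:1901.05703.

\bibitem[M]{Manning} W.A. Manning, On the order of primitive groups, {\em Trans. Amer. Math. Soc.} {\bf 10} (1909), 247--258.

\bibitem[NN]{NN} D. Nett and F. Noeske, The imprimitive faithful complex characters of the Schur covers of the symmetric and alternating groups, {\em J. Group Theory} {\bf 14} (2011), 413--435; arXiv:0812.3746.

\end{thebibliography}
\end{document}
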